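\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\Fsd}{F_{\sigma\delta}}

\begin{document}

\title[Hyperspaces of smooth convex bodies]
{Hyperspaces of smooth convex bodies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belegradek's theorem on the topological position of the positively curved $C^\infty$ convex bodies among all convex compacta in $\R^n$. From infinite dimensional topology it uses only Keller's theorem and the unknotting of $Z$-sets in the Hilbert cube. The proof also applies to $C^\infty$ convex bodies with no condition on curvature.
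\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge 2$. Let $\K_s$ be the set of nonempty compact convex subsets of $\R^n$ whose Steiner point is the origin, with the Hausdorff metric. A member of $\K_s$ that has interior points is called a \emph{body}. The bodies with $C^\infty$ boundary form a subspace $\B^\infty$, and those among them whose Gaussian curvature is everywhere positive form a subspace $\B_p$.

Write $Q=[-1,1]^\omega$ for the Hilbert cube, and $\Sigma$ for the set of $(t_j)\in Q$ with $\sup_j|t_j|<1$. Nadler, Quinn and Stavrakas~\cite{NQS} showed that the space of all convex compacta in $\R^n$ is a Hilbert cube with one point removed. Belegradek~\cite[Theorem 1.1]{Bel} located the smooth positively curved bodies in this picture. Our purpose is to reprove his result.

\begin{thm}\label{thm: main}
For every $*\in Q^\omega\setminus\Sigma^\omega$ the pairs $(\K_s,\B_p)$ and $(Q^\omega\setminus\{*\},\Sigma^\omega)$ are homeomorphic.
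\end{thm}

The proof in~\cite{Bel} first recognizes $\B_p$ as an abstract space. This takes the theory of absolute retracts with the strong discrete approximation property, theorems of~\cite{BRZ} on strong universality of products and of convex sets, a universality theorem for function spaces~\cite{BB}, and regularity results for Minkowski sums. Next $\K_s$ is identified using~\cite{NQS} and the classification of locally compact convex sets. The two answers are then combined through the theory of absorbing pairs.

None of these results is used here. We rely on two classical theorems about the Hilbert cube, stated in Section~\ref{sec: top}, and on textbook properties of support functions. The proof rests on one observation. Suppose a convex compactum contains pairwise disjoint dense convex sets $\Psi(x)$ that are swept out by continuous maps on a space $T$. Then a partition of unity moves any map on $T$ slightly so that $x$ lands in $\Psi(x)$. The new map is automatically injective, and its image is easily seen to be a $Z$-set. For convex bodies, $\Psi(x)$ consists of real analytic support functions plus positive multiples of a series of bumps that records $x$. These sets are disjoint by analytic continuation.

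The argument does not need $\B_p$ to be convex, and so it also answers Question (a) in the introduction of~\cite{Bel}.

\begin{thm}\label{thm: smooth}
Theorem~\ref{thm: main} remains true with $\B^\infty$ in place of $\B_p$.
\end{thm}

The closest earlier result we know is~\cite[Theorem 1.2]{Bel2}, on bodies in $\R^3$ with intrinsically smooth boundary. It is proved with the machinery of~\cite{Bel}, and its method can probably be adapted to $\B^\infty$ as well.

Several ideas below are borrowed. The back-and-forth construction in Theorem~\ref{thm: pairs} is the standard proof of uniqueness of absorbers, and storing a point in remote coordinates is a familiar device of that subject; see~\cite{DMM, BGM, BRZ}. A series whose $m$th block decides differentiability of order about $m$ appears in~\cite[Section 4]{BB}, where it is traced to earlier work of Banakh. Lemma~\ref{lem: approx} is the usual partition of unity argument, as in~\cite{Dug}, and smoothing by an average over rotations is classical in convex geometry.

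Section~\ref{sec: notation} fixes notation. Sections~\ref{sec: top} and~\ref{sec: convex} contain the topological and geometric preliminaries. The families $\Psi$ are built in Section~\ref{sec: codes}, and both theorems are proved in Section~\ref{sec: pairs}.

\section{Notations and conventions}\label{sec: notation}

Maps are continuous, and $\omega=\{0,1,2,\dots\}$. Distances between maps on a compact space are uniform. The unit sphere of $\R^n$ is $S$, and $C(S)$ has the supremum norm. For a set $\Psi$ of maps on $T$ and $x\in T$ we put $\Psi(x)=\{\psi(x):\psi\in\Psi\}$.

A \emph{Keller cube} is an infinite dimensional compact convex subset of a Banach space. We view a point of $Q^\omega$ as a matrix $(q_{mj})$, so that it lies in $\Sigma^\omega$ exactly when each row $(q_{mj})_{j\in\omega}$ lies in $\Sigma$. The affine embedding $(q_{mj})\mapsto(2^{-m-j}q_{mj})$ into $\ell^2(\omega\times\omega)$ makes $Q^\omega$ a Keller cube.

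\section{Infinite dimensional topology background}\label{sec: top}

A closed subset $A$ of a metric space $K$ is a \emph{$Z$-set} if the maps $Q\to K\setminus A$ are dense among all maps $Q\to K$. For example, points of $Q$ are $Z$-sets. The two theorems we quote are the following.

\begin{thm}[Keller~\cite{Kel}; see {\cite[Chapter III]{BP}}]\label{thm: keller}
Every Keller cube is homeomorphic to $Q$.
\end{thm}

\begin{thm}[Anderson~\cite{And}; for the estimate see {\cite[Theorem 6.4.6]{vM}}]\label{thm: anderson}
Let $K$ be a metric space homeomorphic to $Q$. Any homeomorphism between two $Z$-sets of $K$ extends to a homeomorphism of $K$. Moreover, for each $\varepsilon>0$ there is $\delta>0$ such that, if the given homeomorphism moves points less than $\delta$, then some extension moves points less than $\varepsilon$.
\end{thm}

If $K$ is compact, the maps $Q\to K$ form a complete metric space, and those that miss a given $Z$-set form a dense open subset. Hence by Baire's theorem
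\begin{equation}\label{form: baire}
\text{a closed set covered by countably many $Z$-sets of $K$ is a $Z$-set.}
\end{equation}

\begin{lem}\label{lem: approx}
Let $K$ be a convex subset of a Banach space, $T$ a compact metric space, and $\Psi$ a set of maps $T\to K$ such that each $\Psi(x)$ is convex and dense in $K$. Given maps $f\colon T\to K$ and $\eta\colon T\to[0,\infty)$, there is a map $g\colon T\to K$ with $\|g-f\|\le\eta$ pointwise and $g(x)\in\Psi(x)$ whenever $\eta(x)>0$.
\end{lem}

\begin{proof}
By density, the open sets $\{x:\|\psi(x)-f(x)\|<\eta(x)\}$, $\psi\in\Psi$, cover $U=\{\eta>0\}$. Take a locally finite partition of unity $(\lambda_\psi)$ on $U$ subordinate to this cover. Put $g=\sum\lambda_\psi\psi$ on $U$ and $g=f$ elsewhere. Then $g(x)\in\Psi(x)$ on $U$ by convexity. Also $\|g-f\|\le\eta$, which gives continuity at the points outside $U$.
\end{proof}

Taking $\eta$ and the members of $\Psi$ to be constant gives:

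\begin{cor}\label{cor: dense}
If $P$ is a dense convex subset of $K$, then every map $Q\to K$ is a uniform limit of maps into $P$. In particular, a closed subset of $K$ that misses $P$ is a $Z$-set.
\end{cor}

\section{Convex geometry background}\label{sec: convex}

The facts in the next two paragraphs are standard; see~\cite{Sch}, especially Sections 1.7, 1.8 and 2.5.

We identify a convex compactum $D$ with its support function $h(u)=\max_{v\in D}\langle v,u\rangle$, $u\in S$. The Hausdorff metric becomes the metric of $C(S)$, Minkowski sums become sums, and the constant $r\ge 0$ is the ball of radius $r$ about the origin. The Steiner point of $D$ is a fixed multiple of $\int_S u\,h(u)\,du$, and it lies in the relative interior of $D$. Thus $\K_s$ is a closed convex $O(n)$-invariant cone in $C(S)$. Its closed bounded subsets are compact, and the polytopes in it form a dense convex subset.

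Extend $h\in C^2(S)$ to $\R^n$ homogeneously with degree one, and let $W_h(u)$ be the restriction of its Hessian at $u\in S$ to $u^\perp$. Then $W_h$ is linear in $h$, and $W_1$ is the identity. The function $h$ is the support function of some $D$ if and only if $W_h\ge 0$ everywhere. In that case $\nabla h(u)$ is the only point of $D$ with outer normal $u$. Further, $D$ has $C^\infty$ boundary of positive curvature if and only if $h$ is $C^\infty$ and $W_h>0$ everywhere.

Give $V=\{h\in C^2(S):\int_S u\,h(u)\,du=0\}$ the $C^2$ norm, and set
\[
\PP=\{h\in V: W_h>0\text{ everywhere}\}\subset\K_s .
\]
This is an open convex subset of $V$, and $\B_p=\PP\cap C^\infty(S)$.

For $k\in\omega$ let $E_k$ be the union over $j\in\omega$ of the closures in $C(S)$ of the sets $\{h\in C^\infty(S):\|h\|_{C^{k+1}}\le j\}$. It is an $F_\sigma$ set, and by the Arzel\`a--Ascoli theorem
\begin{equation}\label{form: Ek}
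C^\infty(S)\subset E_k\subset C^k(S),\qquad\text{so}\qquad C^\infty(S)=\bigcap_k E_k .
\end{equation}

\begin{lem}\label{lem: three}
The set $\D=\B_p$ has the following properties.
\begin{enumerate}
\item[(a)] $\D\cap\PP=\B_p$.
\item[(b)] $\D$ is an $\Fsd$ subset of $\K_s$.
\item[(c)] $\D$ lies in an $F_\sigma$ subset of $\K_s$ that contains no polytope.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is trivial. The set $F=\bigcup_{j\ge1}(\K_s+1/j)$ is $F_\sigma$. Its members have a ball as a summand, so they are not polytopes. Since $W_{h-r}=W_h-rW_1$, we have $\B_p=F\cap C^\infty(S)$. This gives (c), and (b) follows from~(\ref{form: Ek}).
\end{proof}

Next we compactify $\K_s$ without losing convexity, by intersecting the cone with its mirror image. Let $\bar h$ be the mean value of $h$ on $S$. The formula $Rh=h+2-2\bar h$ defines a continuous affine involution of both $C(S)$ and $V$. It fixes the hyperplane $\bar h=1$, and $\overline{Rh}=2-\bar h$. Put
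\[
\hK=\K_s\cap R(\K_s),\qquad \hP=\PP\cap R(\PP).
\]
Then $\hP$ is an open convex subset of $V$ containing the constant $1$.

\begin{lem}\label{lem: compactify}
The set $\hK$ is a Keller cube. There is a homeomorphism $\Theta\colon\K_s\to\hK\setminus\{2\}$ with $\Theta(\PP)=\hP$ and $\Theta(\B_p)=\hP\cap C^\infty(S)$.
\end{lem}

\begin{proof}
A set $D\in\K_s$ contains the origin, so its support function satisfies $h(u)\ge\max(0,\langle v,u\rangle)$ for all $v\in D$. Hence $\bar h\ge c\,\|h\|$ on $\K_s$ for some $c>0$, and $\K^-=\{h\in\K_s:\bar h\le1\}$ is compact.

On $\K^-$ the map $R$ adds a nonnegative constant. Therefore
\[
\hK=\K^-\cup R(\K^-)\qquad\text{and}\qquad \hP\cap\K^-=\PP\cap\K^- .
\]
So the convex set $\hK$ is compact. It is infinite dimensional because it contains $\hP$.

The inversion $h\mapsto h/\bar h^2$ takes $\{h\in\K_s:\bar h\ge1\}$ homeomorphically onto $\K^-\setminus\{0\}$, and $R0=2$. Hence
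\[
\Theta(h)=h\ \text{ if }\bar h\le1,\qquad \Theta(h)=R(h/\bar h^2)\ \text{ if }\bar h\ge1
\]
defines a homeomorphism onto $\hK\setminus\{2\}$. Since $\PP$ is invariant under positive scaling and $\hP$ under $R$, we get $\Theta(\PP)=\hP$. Finally, $\Theta(h)$ is a positive multiple of $h$ plus a constant, so it is smooth exactly when $h$ is.
\end{proof}

\begin{lem}\label{lem: analytic}
The real analytic functions in $\hP$ are dense in $\hK$.
\end{lem}

\begin{proof}
The probability measures $c_k(n+\operatorname{tr}g)^k\,dg$ on $O(n)$, where $dg$ is Haar measure, concentrate at the identity as $k\to\infty$. So for $h\in\hK$ the averages
\[
h_k(u)=c_k\int_{O(n)}h(gu)\,(n+\operatorname{tr}g)^k\,dg
\]
converge uniformly to $h$. They lie in $\hK$, which is compact, convex and $O(n)$-invariant. For $\rho\in O(n)$ and the first basis vector $e_1$ we have
\[
h_k(\rho e_1)=c_k\int_{O(n)}h(ge_1)\,\bigl(n+\operatorname{tr}(g\rho^{\mathsf T})\bigr)^k\,dg,
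\]
which is a polynomial in the entries of $\rho$. Locally on $S$ the Gram--Schmidt process gives a real analytic $\rho(u)$ with $\rho(u)e_1=u$, so $h_k$ is real analytic. Since $W_{h_k}\ge0$, $W_{Rh_k}\ge0$ and $R1=1$, the function $(1-t)h_k+t$ lies in $\hP$ for $0<t<1$.
\end{proof}

\section{Codes}\label{sec: codes}

Let $M$ be a subset of a compact metric space $T$, and $X$ a subset of a Keller cube $K$. A \emph{code for $(T,M)$ in $(K,X)$} is a set $\Psi$ of maps $T\to K$ such that
\begin{enumerate}
\item[(i)] each $\Psi(x)$ is convex and dense in $K$;
\item[(ii)] $\Psi(x)\cap\Psi(y)=\varnothing$ for $x\ne y$;
\item[(iii)] $\psi^{-1}(X)=M$ for every $\psi\in\Psi$.
\end{enumerate}
For the rest of this section $M$ is any $\Fsd$ subset of $T$. Both of our codes come from the following matrix of functions.

\begin{lem}\label{lem: matrix}
There are maps $a_{mj}\colon T\to[0,1]$, $m,j\in\omega$, such that:
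\begin{enumerate}
\item[(1)] if $x\in M$, then each row $(a_{mj}(x))_j$ has only finitely many nonzero entries;
\item[(2)] if $x\notin M$, then all but finitely many rows have infinitely many entries equal to $1$;
\item[(3)] $a_{00}=1$, and if $x\ne y$, then $a_{m0}(x)\ne a_{m0}(y)$ for infinitely many $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a countable family of maps $T\to[0,1]$ that separates points. In column $0$, put the constant $1$ and then list each member of the family infinitely often. This gives (3).

Write $M=\bigcap_m M_m$ with $M_0\supset M_1\supset\cdots$, where $M_m$ is the union of closed sets $F_{m0}\subset F_{m1}\subset\cdots$. Let $d_{mi}\colon T\to[0,\infty)$ be a map with zero set $F_{mi}$. Fix a map $\tau\colon\R\to[0,1]$ that equals $1$ on $[1,2]$ and vanishes outside $[\frac12,4]$. Fill the rest of row $m$ with the functions $\tau(2^l d_{mi})$, $(i,l)\in\omega\times\mathbb Z$, in any order.

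If $x\in F_{mi}$, the entries with this $i$ all vanish at $x$. Otherwise finitely many of them are nonzero at $x$, and at least one equals $1$. Thus row $m$ is finitely supported if $x\in M_m$, and has infinitely many entries equal to $1$ if $x\notin M_m$.
\end{proof}

\begin{lem}\label{lem: code model}
There is a code for $(T,M)$ in $(Q^\omega,\Sigma^\omega)$.
\end{lem}

\begin{proof}
Define $\phi\colon T\to Q^\omega$ by $\phi_{mj}=\frac{j+1}{j+2}\,a_{mj}$. By (1), $\phi(M)\subset\Sigma^\omega$. Let $\Psi$ be the set of maps $\psi\colon T\to Q^\omega$ that send $M$ into $\Sigma^\omega$ and agree with $\phi$ in all but finitely many rows. This set is convex. It contains every map obtained from $\phi$ by replacing finitely many rows with constant elements of $\Sigma$, so (i) holds. Condition (ii) follows from (3). If $x\notin M$, then by (2) almost all rows of $\psi(x)$ have supremum $1$, which gives (iii).
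\end{proof}

\begin{lem}\label{lem: code bodies}
If $X\subset\hK$ and $X\cap\hP=C^\infty(S)\cap\hP$, then there is a code for $(T,M)$ in $(\hK,X)$.
\end{lem}

\begin{proof}
Choose nonzero functions $\gamma_{mj}\in C^\infty(\R)$, supported in pairwise disjoint closed subintervals of $(\frac14,\frac12)$, such that
\[
\|\gamma_{mj}\|_{C^{m+2}}\le2^{-m-j}\qquad\text{and}\qquad\max\bigl|\gamma_{mj}^{(m+3)}\bigr|\ge j .
\]
For instance, take $N^{-m-5/2}\chi(N(t-c))$, where $\chi$ is a fixed bump function, $c$ is the midpoint of the interval, and $N$ is large. Put
\[
\Gamma_x=\sum_{m,j}a_{mj}(x)\,\gamma_{mj},\qquad \phi(x)(u)=\Gamma_x(u_1^2)\quad\text{for }x\in T,\ u\in S .
\]
The series converges in $C^2$, uniformly in $x$, and $\phi(x)$ is an even function. So $\phi$ is a map $T\to V$.

We claim that $\phi(x)$ is $C^\infty$ if and only if $x\in M$. Let $x\in M$ and $k\in\omega$. By (1) the rows $m<k$ contribute finitely many terms to $\Gamma_x$, while the remaining rows converge in $C^k$. Hence $\Gamma_x$ and $\phi(x)$ are $C^\infty$. Now let $x\notin M$. By (2) there is $m$ with $a_{mj}(x)=1$ for infinitely many $j$. Since the supports are disjoint, $\Gamma_x$ cannot have a bounded derivative of order $m+3$ on $[\frac14,\frac12]$. As $\Gamma_x(t)=\phi(x)(\sqrt t,\sqrt{1-t},0,\dots,0)$ for $0<t<1$, the function $\phi(x)$ is not $C^\infty$.

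Let $\Psi$ be the set of all maps $T\to\hP$ of the form
\[
x\mapsto p+t\,\phi(x),\qquad p\in V\text{ real analytic},\quad t>0 .
\]
The claim and the hypothesis on $X$ give (iii).

The set $\Psi$ is convex because $\hP$ is. Since $\hP$ is open in $V$ and $\phi(T)$ is bounded in $V$, for each real analytic $p\in\hP$ we have $p+t\phi\in\Psi$ for all small $t>0$. So (i) follows from Lemma~\ref{lem: analytic}.

To check (ii), suppose $p+t\phi(x)=p'+t'\phi(y)$. On the open set $\{u\in S:u_1^2<\frac14\}$ both $\phi(x)$ and $\phi(y)$ vanish, so $p=p'$ there. As $S$ is connected, $p=p'$ everywhere by analyticity. Hence $t\,a_{mj}(x)=t'a_{mj}(y)$ for all $m,j$. Now (3) gives first $t=t'$ and then $x=y$.
\end{proof}

\section{Homeomorphisms of pairs}\label{sec: pairs}

Let $K,K'$ be Keller cubes with subsets $X\subset K$ and $X'\subset K'$. Call a map $f\colon K\to K'$ \emph{correct on} $A\subset K$ if $A\cap f^{-1}(X')=A\cap X$.

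\begin{lem}\label{lem: step}
Suppose there is a code $\Psi$ for $(K,X)$ in $(K',X')$. Let $A\subset B$ be nonempty $Z$-sets of $K$, and let $f\colon K\to K'$ be a homeomorphism that is correct on $A$. Then $f$ is a uniform limit of homeomorphisms that equal $f$ on $A$ and are correct on $B$.
\end{lem}

\begin{proof}
For $0<t<1$ apply Lemma~\ref{lem: approx} with $\eta(x)=t\operatorname{dist}(f(x),f(A))$. The resulting map $g$ equals $f$ on $A$. For $x\notin A$ we have $g(x)\in\Psi(x)$, and $g(x)\notin f(A)$ because $t<1$. So $g$ is injective by (ii), and correct on $K$ by (iii).

Pick $z\in A$. The $\sigma$-compact set $g(K\setminus A)$ misses the dense convex set $\Psi(z)$, so it is a countable union of $Z$-sets by Corollary~\ref{cor: dense}. Since $g(A)=f(A)$ is also a $Z$-set, $g(B)$ is a $Z$-set by~(\ref{form: baire}).

Thus $g\circ f^{-1}$ restricts to a homeomorphism $f(B)\to g(B)$ of $Z$-sets that moves points by at most $t\operatorname{diam}K'$. By Theorems~\ref{thm: keller} and~\ref{thm: anderson} it extends to a homeomorphism $H$ of $K'$, which is as close to the identity as we wish if $t$ is small. The homeomorphism $H\circ f$ equals $g$ on $B$, as required.
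\end{proof}

\begin{thm}\label{thm: pairs}
Suppose each of the pairs $(K,X)$, $(K',X')$ has a code in the other, and each of $X$, $X'$ is covered by countably many $Z$-sets. Then for any $z\in K\setminus X$ and $z'\in K'\setminus X'$ there is a homeomorphism $f\colon K\to K'$ with $f(X)=X'$ and $f(z)=z'$.
\end{thm}

\begin{proof}
Let $(A_i)_{i\in\omega}$ and $(A_i')_{i\in\omega}$ be $Z$-sets covering $X$ and $X'$. Theorems~\ref{thm: keller} and~\ref{thm: anderson} give a homeomorphism $f_0\colon K\to K'$ with $f_0(z)=z'$. It is correct on the $Z$-set $B_0=\{z\}$.

Suppose the homeomorphism $f_i$ is correct on the $Z$-set $B_i$. By Lemma~\ref{lem: step} there is a homeomorphism $g$ near $f_i$ that equals $f_i$ on $B_i$ and is correct on $B=B_i\cup A_i$. Then $g^{-1}$ is correct on $g(B)$. Applying the lemma in the other direction, we get a homeomorphism $f_{i+1}^{-1}$ near $g^{-1}$ that equals $g^{-1}$ on $g(B)$ and is correct on $g(B)\cup A_i'$. So $f_{i+1}$ equals $f_i$ on $B_i$ and is correct on the $Z$-set
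\[
B_{i+1}=B_i\cup A_i\cup f_{i+1}^{-1}(A_i').
\]
Inversion of homeomorphisms between compacta is continuous, so we may require that $f_{i+1}$ and $f_{i+1}^{-1}$ be within $2^{-i}$ of $f_i$ and $f_i^{-1}$, respectively.

The sequences $f_i$ and $f_i^{-1}$ then converge uniformly to mutually inverse maps $f$ and $f^{-1}$. As $f=f_i$ on $B_i$, we have $f(z)=z'$, and $f$ is correct on $\bigcup_iB_i$. This union contains both $X$ and $f^{-1}(X')$, so these two sets coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We prove the assertion for any $\D\subset\K_s$ with properties (a)--(c) of Lemma~\ref{lem: three}. Put $X=\Theta(\D)$. It suffices to apply Theorem~\ref{thm: pairs} to $(\hK,X)$ and $(Q^\omega,\Sigma^\omega)$ with $z=2$ and $z'=*$, because then $f\circ\Theta$ is the desired homeomorphism. We check the hypotheses.

By (b), $X$ is $\Fsd$ in the open set $\hK\setminus\{2\}$, and hence in $\hK$. The set $\Sigma^\omega$ is $\Fsd$ in $Q^\omega$ because $\Sigma$ is $F_\sigma$ in $Q$. By (a) and Lemma~\ref{lem: compactify}, $X\cap\hP=C^\infty(S)\cap\hP$. So Lemmas~\ref{lem: code model} and~\ref{lem: code bodies} supply the two codes.

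The closed sets $\{q:\sup_j|q_{0j}|\le1-2^{-i}\}$, $i\in\omega$, cover $\Sigma^\omega$. They are $Z$-sets, since a map is pushed off them by setting $q_{0j}=1$ for one large $j$.

By (c), $\D$ is covered by countably many compact sets $F\subset\K_s$ containing no polytope. To see that $\Theta(F)$ is a $Z$-set, take a map $Q\to\hK$. After multiplying it by a number slightly less than $1$ we may assume that it misses $2$, and so has the form $\Theta\circ g$. By Corollary~\ref{cor: dense}, $g$ is a uniform limit of maps $g_i$ into the polytopes of $\K_s$. The maps $\Theta\circ g_i$ miss $\Theta(F)$ and converge uniformly to $\Theta\circ g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: smooth}]
We verify (a)--(c) for $\D=\B^\infty$. Let $D\in\B^\infty\cap\PP$ have support function $h$ and Gauss map $\nu$. The $C^1$ map $\nabla h\colon S\to\partial D$ is onto, and $\nu\circ\nabla h$ is the identity. So $d\nu$ is invertible everywhere, that is, $D\in\B_p$. This proves (a).

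The bodies form the open subset $U=\{h>0\}$ of $\K_s$. The radial function $r_D$ of $D\in U$ is given by $1/r_D(u)=\max_{v\in S}\langle u,v\rangle/h(v)$, so $D\mapsto r_D$ is a map $r\colon U\to C(S)$. Rays from the origin are transverse to the support hyperplanes at the points where they leave $D$. Hence for $1\le k\le\infty$ the boundary of $D$ is $C^k$ if and only if $r_D$ is $C^k$. By~(\ref{form: Ek}), $\B^\infty$ is the intersection of the sets $r^{-1}(E_k)$, which are $F_\sigma$ in $U$ and hence in $\K_s$. This proves (b). The set $r^{-1}(E_1)$ consists of bodies with $C^1$ boundary, which proves (c).
\end{proof}

\end{document}
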